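\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[A rising-level proof of logarithmic smoothing]{A rising-level proof of the logarithmic smoothing effect for the porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grillo and Muratori proved that, on a Cartan--Hadamard manifold with a spectral gap, solutions of $u_t=\Delta u^m$ with integrable data decay uniformly at least as fast as $(\log t/t)^{1/(m-1)}$. We give a short proof of the full theorem, with an explicit constant. We differentiate the $L^2$ norm of the part of $u$ above a level that rises linearly in time. Nash's inequality forces this norm to vanish in finite time, which is an $L^\infty$ bound. No earlier smoothing estimate, iteration, logarithmic Sobolev inequality or kernel bound is used. The other two smoothing theorems of Grillo and Muratori follow from the same estimate.
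\end{abstract}

\maketitle

\section{Introduction}

Let $m>1$ and $u^m:=|u|^{m-1}u$. On a Riemannian manifold $M$ of dimension $d\ge2$, consider
\begin{equation}\label{pme}
u_t=\Delta u^m\quad\text{in }M\times(0,\infty),\qquad u(0)=u_0\in L^1(M).
\end{equation}
The datum may change sign. We prove the main theorem of \cite{GM}.

\begin{theorem}[{\cite[Theorem 2.1]{GM}}]\label{main}
Let $M$ be a Cartan--Hadamard manifold on which, for some $\Lambda>0$,
\begin{equation}\label{gap}
\Lambda\|f\|_2^2\le\|\nabla f\|_2^2\qquad\text{for all }f\in C_c^\infty(M).
\end{equation}
Then there is $H=H(d,\Lambda,m)$ such that every solution of \eqref{pme} satisfies
\[
\|u(t)\|_\infty\le H\left[\frac{\log\bigl(2+t\|u_0\|_1^{m-1}\bigr)}{t}\right]^{\frac1{m-1}}\qquad\text{for all }t>0.
\]
In particular, this holds if the sectional curvatures are at most $-K<0$.
\end{theorem}

\subsection*{Known proofs}
V\'azquez \cite{V15} obtained this rate on hyperbolic space by barrier arguments, and showed that it is sharp there.

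The proof of the general case in \cite{GM} starts from a family of $L^{q+1}$--$L^\infty$ smoothing estimates whose constant must be uniform in $q$, with a separate version for $d=2$. It combines these with an $L^1$--$L^{q+1}$ estimate and takes $q\approx\log t$. The same scheme is followed in \cite[Section 6]{MR}. The passage to $L^\infty$ is thus imported. It is proved either by Moser iteration, or by logarithmic Sobolev inequalities and a time-dependent Lebesgue exponent; see \cite{BG} and, for a recent treatment, \cite{S}.

A second route uses the Green function \cite{BBGM,BE}. In \cite{BBGM} it gives the fractional analogue of Theorem~\ref{main} for nonnegative solutions when the curvature is at most $-K$. It needs a dual formulation of the equation, time monotonicity, heat kernel comparison and estimates of the hyperbolic Green function. Finally, according to \cite[Remark 2.3]{GM}, the Faber--Krahn approach of \cite{AT} would give $(\log t)^2$ in place of $\log t$.

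\subsection*{What is new}
Our contribution is the proof, which occupies Sections~\ref{level} and~\ref{proofmain}. It goes from $L^1$ to $L^\infty$ with one test function and one elementary integral (Proposition~\ref{key}). This replaces both the imported smoothing estimates and the $L^q$ estimates of \cite{GM}. Only $L^1$ and $L^2$ norms enter the computation, all dimensions are treated together, and $H$ is explicit. Section~\ref{more}, which is not needed for Theorem~\ref{main}, deduces Theorems 3.1 and 4.1 of \cite{GM} from the same proposition.

Apart from \eqref{gap}, the only geometric input is Nash's inequality, which holds on every Cartan--Hadamard manifold:
\begin{equation}\label{nash}
\kappa_d\|f\|_2^{2+4/d}\le\|\nabla f\|_2^2\,\|f\|_1^{4/d}\qquad\text{for all }f\in C_c^\infty(M).
\end{equation}
One can take $\kappa_d=\frac14(\omega_d/2)^{2/d}$, where $\omega_d$ is the volume of the Euclidean unit ball. Nash's inequality and the chain rule for weak solutions are standard, and both are also used in \cite{GM}. For completeness we prove them in the appendix.

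Several ideas are borrowed. Truncated energies are due to De Giorgi \cite{DG}, and the differential inequality for an $L^2$ norm to Nash \cite{N}. Tilli \cite{T} replaced De Giorgi's iteration by a differential inequality for elliptic equations. Time-dependent levels have been used inside iterations, for example in \cite{CN}. Carles and Gallo \cite{CG} used a Nash inequality to turn $L^1$ dissipation into extinction for a damped Schr\"odinger equation. Choosing a free parameter of order $\log t$ comes from \cite{GM}. We are not aware of an earlier occurrence of the proof of Proposition~\ref{key}.

\subsection*{Solutions}
Solutions are understood as in \cite[Section 1.1]{GM}; see \cite{GMP,V07} for existence and uniqueness. They are continuous in time with values in $L^1$, and are limits of solutions of homogeneous Dirichlet problems on balls $B$, with truncated data. Our final bounds are independent of $B$ and nondecreasing in $\|u_0\|_1$, so they pass to the limit.

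We may therefore assume that $u$ is one of these approximations. Thus $u$ is bounded, $u\in C([0,T];L^1(B))$ and $u^m\in L^2(0,T;H_0^1(B))$ for every $T$, $\|u(s)\|_1\le\|u_0\|_1$ for every $s$, and
\begin{equation}\label{weak}
\int_B\bigl(u(s_2)-u(s_1)\bigr)\varphi=-\int_{s_1}^{s_2}\!\!\int_B\nabla u^m\cdot\nabla\varphi\qquad\text{for all }\varphi\in H_0^1(B),\ s_1,s_2\ge0.
\end{equation}
All the functional inequalities we use extend to $H_0^1(B)$ by density.

\section{The rising level}\label{level}

Above a level $k$ the diffusivity is at least $mk^{m-1}$. Raising the level adds an absorption term. Diffusion brings the truncated $L^2$ norm down from arbitrarily large values, and absorption then takes it to zero.

\begin{proposition}\label{key}
Suppose that, for some $\alpha,\kappa>0$,
\begin{equation}\label{Na}
\kappa\|f\|_2^{2+2/\alpha}\le\|\nabla f\|_2^2\,\|f\|_1^{2/\alpha}\qquad\text{for all }f\in C_c^\infty(M).
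\end{equation}
Let $t,k>0$, and let $A\ge\|(|u(s)|-k)_+\|_1$ for $0\le s\le t$; for instance, $A=\|u_0\|_1$. Then
\[
\|u(t)\|_\infty\le k+(1+\alpha)^{1+\alpha}\,\tau^{-\alpha}A,\qquad\text{where }\tau:=\kappa mk^{m-1}t.
\]
\end{proposition}

\begin{proof}
Suppose that $\esssup u(t)>k+h$ with $h>0$. Since $-u$ is also a solution, it suffices to show that $h\le(1+\alpha)^{1+\alpha}\tau^{-\alpha}A$. For $0\le s\le t$ put
\[
w(s)=\Bigl(u(s)-k-\frac{hs}{t}\Bigr)_+,\qquad y(s)=\|w(s)\|_2 .
\]
Test the equation with $w$ (Lemma~\ref{chain}). Since $u>k$ wherever $w>0$, for almost every $s$
\begin{equation}\label{energy}
-\frac12(y^2)'=\int\nabla u^m\cdot\nabla w+\frac ht\int w\ \ge\ mk^{m-1}\|\nabla w\|_2^2+\frac ht\|w\|_1 .
\end{equation}
Hence $y\ge y(t)>0$ on $[0,t]$, and $y$ is absolutely continuous. Let $q=-ty'/(\tau y)$ be its normalized rate of decay. Multiplying \eqref{energy} by $t/(\tau y^2)$ and using \eqref{Na}, we get
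\[
q\ge\Bigl(\frac{y}{\|w\|_1}\Bigr)^{2/\alpha}+\frac{h\|w\|_1}{\tau y^2}.
\]
The first term gives $y\le q^{\alpha/2}\|w\|_1$. The second gives $\|w\|_1\le q\tau y^2/h$, and we also know that $\|w\|_1\le A$. Inserting each of these two bounds into the first, we find
\[
\frac1q\le F(y),\qquad\text{where }F(z):=\min\Bigl\{\Bigl(\frac{\tau z}{h}\Bigr)^{\frac2{\alpha+2}},\ \Bigl(\frac Az\Bigr)^{\frac2\alpha}\Bigr\}.
\]
The two branches of $F$ meet at the height $\theta=(\tau A/h)^{1/(1+\alpha)}$. Therefore
\[
\tau=\int_0^t\frac1q\,\frac{-y'}{y}\,ds\le\int_0^\infty F(z)\,\frac{dz}{z}=\frac{\alpha+2}{2}\,\theta+\frac\alpha2\,\theta=(1+\alpha)\Bigl(\frac{\tau A}{h}\Bigr)^{\frac1{1+\alpha}} .
\]
This is the required bound on $h$.
\end{proof}

Take $A=\|u_0\|_1$ and choose $k$ so that $\tau=e^2(1+\alpha)$. Since $(1+\alpha)e^{-2\alpha}\le e^{-\alpha}$, inequality \eqref{Na} implies
\begin{equation}\label{master}
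\|u(t)\|_\infty\le\left[\frac{e^2(1+\alpha)}{\kappa m\,t}\right]^{\frac1{m-1}}+e^{-\alpha}\|u_0\|_1\qquad\text{for all }t>0.
\end{equation}

\section{Proof of Theorem \ref{main}}\label{proofmain}

Let $\kappa=\min\{\Lambda,\kappa_d\}$. Then \eqref{Na} holds for \emph{every} $\alpha\ge d/2$ with this one constant. Indeed, if $f\ne0$ and $\rho=\|f\|_2/\|f\|_1$, then \eqref{gap} and \eqref{nash} give
\[
\frac{\|\nabla f\|_2^2}{\|f\|_2^2}\ge\kappa\max\{1,\rho^{4/d}\}\ge\kappa\rho^{2/\alpha}.
\]
Given $t>0$, apply \eqref{master} with
\[
\alpha=\frac d2+\frac{L}{m-1},\qquad L:=\log\bigl(2+t\|u_0\|_1^{m-1}\bigr)>\frac12 .
\]
Then $e^{-\alpha}\|u_0\|_1\le t^{-1/(m-1)}\le(2L/t)^{1/(m-1)}$ and $1+\alpha\le\bigl(d+2+\frac1{m-1}\bigr)L$. This proves the estimate, with
\[
H=\left[\frac{e^2}{\kappa m}\Bigl(d+2+\frac1{m-1}\Bigr)\right]^{\frac1{m-1}}+2^{\frac1{m-1}} .
\]
The last assertion follows, as in \cite{GM}, from McKean's theorem \cite{McK}: on a Cartan--Hadamard manifold with sectional curvatures at most $-K<0$, inequality \eqref{gap} holds with $\Lambda=(d-1)^2K/4$. \qed

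\section{The other two smoothing theorems}\label{more}

Proposition~\ref{key} makes no assumption on curvature, and neither does this section. We shall use H\"older's inequality in the form
\begin{equation}\label{holder}
\|f\|_2^{1+1/\alpha}\le\|f\|_{2\sigma}\|f\|_1^{1/\alpha},\qquad \sigma>1,\quad\alpha=\frac{\sigma}{\sigma-1}.
\end{equation}

\begin{theorem}[{\cite[Theorem 3.1]{GM}}]
Let $\bar\sigma>1$ and $\gamma,\widehat C>0$. Suppose that
\[
\|f\|_{2\sigma}\le\widehat C(\sigma-1)^{-\gamma}\|\nabla f\|_2\qquad\text{for all }\sigma\in(1,\bar\sigma],\ f\in C_c^\infty(M).
\]
Then there is $Q=Q(\bar\sigma,\gamma,\widehat C,m)$ such that every solution of \eqref{pme} satisfies
\[
\|u(t)\|_\infty\le Q\bigl[\log\bigl(e+t\|u_0\|_1^{m-1}\bigr)\bigr]^{\frac{1+2\gamma}{m-1}}\,t^{-\frac1{m-1}}\qquad\text{for all }t>0.
\]
\end{theorem}

\begin{proof}
In \eqref{holder} we have $(\sigma-1)^{-1}\le\alpha$. So \eqref{Na} holds with $\kappa=\widehat C^{-2}\alpha^{-2\gamma}$ for every $\alpha\ge\bar\alpha:=\bar\sigma/(\bar\sigma-1)$. Take $\alpha=\bar\alpha+L/(m-1)$, with $L$ as above. Then \eqref{master} gives
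\[
t^{\frac1{m-1}}\|u(t)\|_\infty\le\Bigl[\frac{e^2\widehat C^2}{m}(1+\alpha)\alpha^{2\gamma}\Bigr]^{\frac1{m-1}}+1\le QL^{\frac{1+2\gamma}{m-1}}.\qedhere
\]
\end{proof}

Now let $\rho_\nu,\rho_\mu$ be positive weights that are locally bounded together with their reciprocals, and consider
\begin{equation}\label{wpme}
\rho_\nu u_t=\operatorname{div}(\rho_\mu\nabla u^m),\qquad u(0)=u_0\in L^1(M;\rho_\nu\,dx).
\end{equation}
For the rest of this section, integrals of functions carry the weight $\rho_\nu$ and integrals of gradients carry the weight $\rho_\mu$. With this convention \eqref{weak}, Lemma~\ref{chain} and Proposition~\ref{key} hold word for word.

\begin{theorem}[{\cite[Theorem 4.1]{GM}}]
Let $1\le p<2<2\sigma$. Suppose that $\|f\|_p\le D\|\nabla f\|_2$ and $\|f\|_{2\sigma}\le C\|\nabla f\|_2$ for all $f\in C_c^\infty(M)$. Then there is $C_0=C_0(p,D,\sigma,C,m)$ such that every solution of \eqref{wpme} satisfies
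\[
\|u(t)\|_\infty\le C_0\,t^{-\frac1{m-1}}\qquad\text{for all }t>0.
\]
\end{theorem}

\begin{proof}
Fix $\ell\ge m+1$ so large that $r:=2\ell/(\ell+m-1)$ lies in $[p,2)$. By interpolation, $\|f\|_r\le\max\{C,D\}\|\nabla f\|_2$. Put $g=|u|^{(\ell+m-1)/2}$ and $Y=\|u\|_\ell^\ell=\|g\|_r^r$. Both $g$ and $|u|^{\ell-2}u$ are locally Lipschitz functions of $u^m$ that vanish at $0$. Lemma~\ref{chain}, with $J(z)=|z|^\ell$ and $k=b=0$, therefore gives
\[
Y'=-\frac{4m\ell(\ell-1)}{(\ell+m-1)^2}\|\nabla g\|_2^2\le-cY^{1+\frac{m-1}{\ell}},\qquad\text{whence}\qquad Y(s)\le C_1s^{-\frac{\ell}{m-1}}.
\]
Here $c,C_1>0$ depend only on $p,D,C,m$.

Fix $t>0$ and let $k=t^{-1/(m-1)}$. For $s\ge t$ we have
\[
\|(|u(s)|-k)_+\|_1\le k^{1-\ell}Y(s)\le C_1k.
\]
By \eqref{holder}, inequality \eqref{Na} holds with $\alpha=\sigma/(\sigma-1)$ and $\kappa=C^{-2}$. Apply Proposition~\ref{key} to $u(t+\cdot)$, with $A=C_1k$ and $\tau=\kappa m$. It gives
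\[
\|u(2t)\|_\infty\le\bigl[1+(1+\alpha)^{1+\alpha}(\kappa m)^{-\alpha}C_1\bigr]\,t^{-\frac1{m-1}}.\qedhere
\]
\end{proof}

\appendix
\section{Two standard facts}

\subsection*{Nash's inequality}
We prove \eqref{nash} by the known averaging argument; see \cite{SC} for this method. For $0\ne f\in C_c^\infty(M)$ and $r>0$, let $f_r(x)$ be the mean of $f(\exp_xv)$ over $\{v\in T_xM:|v|<r\}$. On a Cartan--Hadamard manifold, $\exp_x$ is a diffeomorphism with Jacobian at least $1$. Hence $|f_r|\le\|f\|_1/(\omega_dr^d)$. Also, for $|v|<r$,
\[
|f(x)-f(\exp_xv)|^2\le r^2\int_0^1|\nabla f|^2(\exp_x sv)\,ds .
\]
Average in $v$ and integrate in $x$. The geodesic flow preserves $|v|$ and the Liouville measure $dv\,dx$, so $\|f-f_r\|_2\le r\|\nabla f\|_2$. Thus
\[
\|f\|_2^2=\int f(f-f_r)+\int ff_r\le r\|f\|_2\|\nabla f\|_2+\frac{\|f\|_1^2}{\omega_dr^d}.
\]
The choice $r=\|f\|_2/(2\|\nabla f\|_2)$ gives \eqref{nash}.

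\subsection*{The chain rule}
We use the usual convexity argument, as in \cite{AL}.

\begin{lemma}\label{chain}
Let $u$ be as in \eqref{weak}, let $k,b\ge0$, and let $J\in C^1(\mathbb R)$ be convex. Suppose that $\varphi(s):=J'(u(s)-k-bs)$ belongs to $L^2(0,T;H_0^1(B))$. Then $E(s):=\int_BJ(u(s)-k-bs)$ is absolutely continuous on $[0,T]$, and
\[
-E'=\int_B\nabla u^m\cdot\nabla\varphi+b\int_B\varphi\qquad\text{almost everywhere.}
\]
\end{lemma}

\begin{proof}
Let $0<s_1<s_2<T$, and let $\eta\neq0$ be small. By convexity and \eqref{weak}, for almost every $s\in[s_1,s_2]$,
\[
E(s)-E(s-\eta)\le-\int_{s-\eta}^s\int_B\nabla u^m(r)\cdot\nabla\varphi(s)\,dr-b\eta\int_B\varphi(s).
\]
Divide by $\eta$ and integrate over $[s_1,s_2]$. The function $E$ is continuous on $[0,T]$, and the time averages of $\nabla u^m$ converge to $\nabla u^m$ in $L^2$. So the limits $\eta\downarrow0$ and $\eta\uparrow0$ give two opposite inequalities, which together are the integrated form of the claim.
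\end{proof}

For \eqref{energy}, take $J(z)=z_+^2/2$, $k>0$ and $b=h/t$. Then $\varphi(s)=w(s)$ is a function of $u^m(s)$ that vanishes at $0$ and has Lipschitz constant at most $1/(mk^{m-1})$. Hence $w\in L^2(0,t;H_0^1(B))$, and
\[
\nabla u^m\cdot\nabla w=m|u|^{m-1}|\nabla w|^2\ge mk^{m-1}|\nabla w|^2\qquad\text{almost everywhere.}
\]

\end{document}
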